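# Tau decays into ρ and K\* mesons in the extended Nambu–Jona-Lasinio model with arbitrary form factors and any number of radial excitations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The widths of $\tau\to\rho(770)\nu_\tau$, $\rho'(1450)\nu_\tau$, $K^*(892)\nu_\tau$ and $K^{*\prime}(1410)\nu_\tau$ are obtained in the extended Nambu–Jona-Lasinio model without fixing the form factors or the number of radial states. Two sum rules and one inequality are shown to be the only restrictions on the meson masses and decay constants. They give optimal intervals for all four widths. With the usual two states and the usual form factor, the width of $\tau\to\rho\nu_\tau$ is at least 26% too small for every quark mass and cutoff. A form factor with one more term removes this obstacle. The three measured $\tau$ widths, $F_\pi$ and the width of $\phi\to e^+e^-$ are then described together, at the price of a smaller $\rho\pi\pi$ coupling.

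## I. Introduction

The extended Nambu–Jona-Lasinio (NJL) model [1–3] has been applied to many $\tau$ decays and $e^+e^-$ reactions, reviewed in [4], and recently to three-body decays of excited vector mesons [5]. These calculations keep two states in each channel and describe the excited one by the form factor $c(1+dk^2)$.

The $\tau$ decay amplitudes with intermediate vector mesons all contain the transition of the $W$ boson into such a meson. Ahmadov, Kalinovsky and Volkov [6] studied this transition in the decays $\tau\to V(V')\nu_\tau$ with $V=\rho,K^*$. The strange channel was reconsidered in [7] and [4].

Two questions have remained open. First, higher excitations are expected to give small corrections [4], but I know of no bound on them, or on the dependence on the form factor. Second, it is not known whether the model can describe the $\rho$ and $K^*$ channels together. The $\rho$ width found in [6] is about twenty times smaller than the measured one.

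Both questions are answered below by finding all masses and widths that the model can produce. The Lagrangian with $N$ form factors was written down in [2, 3] and solved there for $N=2$. Polynomial form factors and spectral sum rules were also combined in the two-channel quasilocal quark model [8]. The two sum rules below are of a familiar type [9], and the moment method is classical [10]. The new results are the inequality that follows from the gap equation, its converse, the intervals for the widths, and the simultaneous description of the data.

## II. Lagrangian of the model with $N$ radial states

For a pair of quarks with constituent masses $m_a,m_b$, the vector part of the bosonized Lagrangian is [2]

$$
\mathcal L=\bar q(i\hat\partial-m)q+\sum_{i=1}^N\Big[\big(\bar q_a\gamma^\mu F_i(k)q_b\,V_{i\mu}+\text{h.c.}\big)+\frac{1}{2G}V_{i\mu}^\dagger V_i^\mu\Big].\tag{1}
$$

Here $G$ is the vector four-quark constant, called $G_2$ in [2]. The relative three-momentum $k$ is taken in the meson rest frame and is cut off at $\Lambda$. The first vertex is local, $F_1=1$. The other $F_i$ are real, include their coupling strengths, and may depend on the flavor channel. All $N$ functions are linearly independent.

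The excited states must leave the gap equation unchanged. This is the condition $I_1^{F_i}(m_a)+I_1^{F_i}(m_b)=0$ on the tadpole integrals, Eq. (34) of [2]. As in that paper, the vector form factors are required to obey it too. No other restriction is placed on them.

Put $E_a=\sqrt{k^2+m_a^2}$ and define

$$
\langle F,H\rangle=\frac1{\pi^2}\int_0^\Lambda\frac{k^2\,F(k)H(k)\,dk}{E_aE_b(E_a+E_b)},\qquad y=(E_a+E_b)^2 .\tag{2}
$$

For $N_c=3$, integration over $k_0$ gives $\langle F,H\rangle=\frac43I_2^{FH}$, where $I_2$ is the logarithmically divergent loop integral of [2]. The tadpole condition reads $\int k^2dk\,F_i\,(1/E_a+1/E_b)=0$, that is,

$$
\langle F_i,y\rangle=0,\qquad i\ge2 .\tag{3}
$$

The model is defined by keeping only the divergent parts of the quark loops. The weak current enters the quark vertex through $V_1\to V_1+J$. Equations (69)–(72) of [2], written for $N$ vertices, then give

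$$
\mathcal L^{(2)}=-\sum_{i,j}K_{ij}(V_i+\delta_{i1}J)^\dagger_\mu\big[(p^2-\sigma)g^{\mu\nu}-p^\mu p^\nu\big](V_j+\delta_{j1}J)_\nu+\frac1{2G}\sum_iV_{i\mu}^\dagger V_i^\mu ,\tag{4}
$$

where $K_{ij}=\langle F_i,F_j\rangle$ is positive definite and $\sigma=\frac32(m_a-m_b)^2$.

Only three integrals will be needed, $\mu_j=\langle1,y^j\rangle$ with $j=0,1,2$. With $E=\sqrt{\Lambda^2+m^2}$ and $L=\operatorname{arsinh}(\Lambda/m)$, let

$$
P(m)=\int_0^\Lambda\frac{k^2dk}{\sqrt{k^2+m^2}}=\frac{\Lambda E-m^2L}{2},
$$

$$
Q(m)=\int_0^\Lambda k^2\sqrt{k^2+m^2}\,dk=\frac{\Lambda E(2\Lambda^2+m^2)-m^4L}{8}.
$$

Then

$$
\pi^2\mu_0=\frac{P_a-P_b}{m_b^2-m_a^2},\qquad \pi^2\mu_1=P_a+P_b,\qquad \pi^2\mu_2=4(Q_a+Q_b)+(m_b^2-m_a^2)(P_a-P_b).\tag{5}
$$

For equal masses $2\pi^2\mu_0=L-\Lambda/E$. The usual quark–meson constant is $g_V=\sqrt{2/\mu_0}$. Finally, define

$$
t=\frac1{2G\mu_0},\qquad \kappa=\frac{\mu_0\mu_2}{\mu_1^2}.\tag{6}
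$$

Neither $t$ nor $\kappa$ depends on $N$ or on the form factors.

## III. Amplitudes and widths of the decays $\tau\to V_n\nu_\tau$

### A. The amplitude

Write $K=U\operatorname{diag}(\lambda_n)U^T$ with $U$ orthogonal. The substitution $V_i=\sum_nU_{in}\lambda_n^{-1/2}\Phi_n$ brings (4) to canonical diagonal form, with masses

$$
M_n^2=\sigma+x_n,\qquad x_n=\frac1{2G\lambda_n}.\tag{7}
$$

On the mass shell the field $\Phi_n$ couples to $J$ with strength $f_nM_n=x_n\sqrt{\lambda_n}\,|U_{1n}|$. Hence

$$
f_n^2=\mu_0\,w_n\frac{x_n^2}{M_n^2},\qquad w_n=\frac{\lambda_nU_{1n}^2}{\mu_0}.\tag{8}
$$

For $N=2$, the $w_n$ are the squared transition constants of the earlier papers. In terms of the mixing angles of [4] they equal $\cos^2(\theta-\theta_0)$ and $\sin^2(\theta-\theta_0)$.

The decay amplitude is

$$
A=\frac{G_F}{\sqrt2}V_{uq}\,f_nM_n\,\varepsilon^{*}_\mu\,\bar u_\nu\gamma^\mu(1-\gamma_5)u_\tau,\qquad q=d,s.
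$$

Its square, summed over spins, is $2G_F^2|V_{uq}|^2f_n^2(m_\tau^2-M_n^2)(m_\tau^2+2M_n^2)$. The width is therefore

$$
\Gamma_n=\frac{G_F^2|V_{uq}|^2m_\tau^3}{16\pi}\,f_n^2\,(1-r_n)^2(1+2r_n),\qquad r_n=\frac{M_n^2}{m_\tau^2}.\tag{9}
$$

### B. All restrictions on the masses and decay constants

For any $N$ and any form factors obeying (3), the weights $w_n\ge0$ satisfy

$$
\sum_nw_n=1,\qquad \sum_nw_nx_n=t,\qquad \sum_nw_nx_n^2\le\kappa t^2 .\tag{10}
$$

The last relation is an equality exactly when $y$ is a linear combination of $F_1,\dots,F_N$.

The first relation is $\sum_n\lambda_nU_{1n}^2=K_{11}=\mu_0$, and the second is $\sum_nU_{1n}^2=1$. For the third, (7) and (8) give

$$
\sum_nw_nx_n^2=t^2\mu_0\,(K^{-1})_{11}.\tag{11}
$$

By (3), $\langle F_i,y\rangle=\mu_1\delta_{i1}$. The projection of $y$ onto the span of the $F_i$ therefore has squared norm $\mu_1^2(K^{-1})_{11}$. This cannot exceed $\langle y,y\rangle=\mu_2$, and it equals $\mu_2$ only if $y$ lies in the span. This proves (10).

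**There are no other restrictions.** Any numbers $x_n>0$ and $w_n\ge0$ obeying (10) are produced by form factors that obey (3) and are polynomials in $y$ of degree at most $N$.

To construct them, put $\lambda_n=1/(2Gx_n)$. Choose an orthogonal $U$ whose first row is $U_{1n}=\sqrt{w_nx_n/t}$. This row has unit length by the second relation in (10). The matrix $K=U\operatorname{diag}(\lambda_n)U^T$ has $K_{11}=\mu_0$ by the first relation, and it reproduces the given $w_n$ through (8). By (11) and the third relation, $\mu_1^2(K^{-1})_{11}\le\mu_2$.

Now take vectors $e_1,\dots,e_N$ in $\mathbb R^{N+1}$ with $e_i\cdot e_j=K_{ij}$, and a unit vector $e_\perp$ orthogonal to all of them. Set

$$
\eta=\mu_1\sum_j(K^{-1})_{1j}\,e_j+\big[\mu_2-\mu_1^2(K^{-1})_{11}\big]^{1/2}e_\perp .
$$

Then $e_i\cdot\eta=\mu_1\delta_{i1}$ and $\eta\cdot\eta=\mu_2$. Thus the pair $(e_1,\eta)$ has the same scalar products as the pair of functions $(1,y)$.

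The polynomials in $y$ of degree at most $N$ form a Euclidean space of dimension $N+1$ under (2). So the map $e_1\mapsto1$, $\eta\mapsto y$ extends to an isometry of $\mathbb R^{N+1}$ onto that space. The images $F_i$ of the $e_i$ have Gram matrix $K$ and satisfy (3), as required.

### C. Optimal intervals for the widths

Fix $x_1<x_2$ from the measured masses. Suppose that all other states have $x_n\ge X>x_2$. Denote

$$
\delta=t-x_1,\qquad v=(\kappa-1)t^2 .
$$

Assume $x_1<t<x_2$ and $\delta(x_2-t)\le v$. These conditions hold for all parameter sets used below. Then, for every $N$,

$$
\frac{x_2-t}{x_2-x_1}\le w_1\le W_1,\qquad W_2\le w_2\le\frac{\delta}{x_2-x_1}.\tag{12}
$$

If $v\le\delta(X-t)$, the limits are

$$
W_1=\frac{v+(x_2-t)(X-t)}{(x_2-x_1)(X-x_1)},\qquad W_2=\frac{\delta(X-t)-v}{(x_2-x_1)(X-x_2)} .\tag{13}
$$

Otherwise they are

$$
W_1=\frac{v}{v+\delta^2},\qquad W_2=0 .\tag{14}
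$$

For the proof, regard $w_n$ as a probability distribution of $x$, and denote averages by a bar. By (10), its mean is $t$ and its variance is at most $v$. Dropping terms of definite sign gives

$$
x_2-t=\overline{x_2-x}\le w_1(x_2-x_1),\qquad \delta=\overline{x-x_1}\ge w_2(x_2-x_1).
$$

These are the two explicit limits in (12). In the same way,

$$
w_1(x_2-x_1)(X-x_1)\le\overline{(x-x_2)(x-X)}\le v+(x_2-t)(X-t),
$$

$$
-w_2(x_2-x_1)(X-x_2)\le\overline{(x-x_1)(x-X)}\le v-\delta(X-t),
$$

which give (13). With $x_*=t+v/\delta$ one also has

$$
w_1(x_*-x_1)^2\le\overline{(x-x_*)^2}\le v+v^2/\delta^2,
$$

which gives (14).

Each limit is reached by a distribution obeying (10):

- The explicit limits in (12) are reached for $N=2$, where the variance is $\delta(x_2-t)$.
- The limits (13) are reached for $N=3$ with $x_3=X$ and $w_3=[v-\delta(x_2-t)]/[(X-x_1)(X-x_2)]$.
- The limits (14) are reached with $w_2=0$ and a third state at $x_*>X$.

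Mixtures of these distributions fill the intervals. By Sec. III B all of them come from admissible form factors, so the intervals cannot be narrowed.

### D. The usual form factor in the ρ channel

Let $m_a=m_b=m$, $N=2$ and $F_2=c(1+dk^2)$. Since $y=4(k^2+m^2)$ lies in the span of $1$ and $F_2$, the third relation in (10) is an equality. With $z=x_2/x_1$ and $\omega=w_2/w_1$ it gives

$$
w_1\kappa=\frac{1+\omega z^2}{(1+\omega z)^2}=\frac zu-\frac{z-1}{u^2}\le\frac{z^2}{4(z-1)},\qquad u=1+\omega z .
$$

By (5), $\kappa=2\pi^2\mu_0\,\zeta$ with $\zeta=Q/P^2$. Here $\zeta\ge1$, because $P\le\Lambda^2/2$ and $Q\ge\Lambda^4/4$. Substituting into $f_\rho^2=\mu_0w_1M_\rho^2$ gives

$$
f_\rho^2\le\frac1\zeta\,\frac{M_{\rho'}^4}{8\pi^2(M_{\rho'}^2-M_\rho^2)}\le\frac{M_{\rho'}^4}{8\pi^2(M_{\rho'}^2-M_\rho^2)} .\tag{15}
$$

The last expression contains no model parameters. For $M_\rho=775.3$ MeV and $M_{\rho'}=1465$ MeV it gives $\Gamma_\rho\le4.93\cdot10^{-10}$ MeV.

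The bound can be sharpened. Maximizing $\kappa=1+(t-x_1)(x_2-t)/t^2$ over $t$ gives $\kappa\le(1+z)^2/4z<1.463$. On the other hand $\kappa\ge L-\Lambda/E$, which increases with $\Lambda/m$ and equals $1.473$ at $\Lambda/m=5.8$. Hence $\Lambda/m<5.8$.

At fixed $\Lambda$, the integral $Q$ increases and $P$ decreases with $m$. So $\zeta$ exceeds its value at $\Lambda/m=5.8$, which is $1.160$. Thus, for all $m$, $\Lambda$, $G$ and $c$ that reproduce the two masses,

$$
\Gamma(\tau\to\rho\nu_\tau)<4.25\cdot10^{-10}\ \text{MeV}.\tag{16}
$$

The measured width of $\tau\to\pi^-\pi^0\nu_\tau$ is $5.78\cdot10^{-10}$ MeV [11].

### E. Numerical results

The remaining inputs are $M_{K^*}=891.7$ MeV, $M_{K^{*\prime}}=1414$ MeV and $m_\tau=1776.9$ MeV [11]. As in [6], $|V_{ud}|=0.97428$, $|V_{us}|=0.2252$ and $m_s=405$ MeV. Higher radial states are assumed to be heavier than the $\tau$, as in [4], so $X=m_\tau^2-\sigma$. Two sets of constants are considered:

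| | $m_u$, MeV | $\Lambda$, GeV | $G$, GeV$^{-2}$ |
|---|---|---|---|
| Set I, from [2, 3] | 280 | 1.03 | 12.5 |
| Set II | 230 | 1.50 | 8.5 |

The three constants of set II are round values chosen so that the $N=2$ model reproduces $F_\pi$ and the widths of $\tau\to\rho\nu_\tau$ and $\tau\to K^{*\prime}\nu_\tau$.

The constant $F_\pi$ is found from the axial channel, which has the same matrix $K$ and $\sigma=6m_u^2$. In the chiral limit, $2F_\pi^2$ is the coefficient of $J^\dagger J$ left after eliminating the meson fields from (4) at $p=0$:

$$
2F_\pi^2=6m_u^2\,\mu_0\sum_n\frac{w_nx_n}{x_n+6m_u^2}.\tag{17}
$$

For $N=1$ this is the standard relation $F_\pi^2=4m_u^2I_2(1-6m_u^2/M_{a_1}^2)$. Set II with $N=2$ gives $F_\pi=92.6$ MeV.

**Table I.** Values from (5)–(7) and (12)–(14). The quantities $t$ and $x_n$ are in GeV$^2$.

| Set, channel | $\mu_0$ | $\kappa$ | $t$ | $x_1$ | $x_2$ | $w_1$ | $w_2$ |
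|---|---|---|---|---|---|---|---|
| I, $\rho$ | 0.05313 | 1.4234 | 0.7529 | 0.6011 | 2.1462 | 0.902–0.909 | 0.080–0.098 |
| I, $K^*$ | 0.04400 | 1.3205 | 0.9091 | 0.7717 | 1.9760 | 0.886–0.927 | 0.029–0.114 |
| II, $\rho$ | 0.08033 | 1.7927 | 0.7323 | 0.6011 | 2.1462 | 0.915–0.961 | 0–0.085 |
| II, $K^*$ | 0.06425 | 1.5682 | 0.9156 | 0.7492 | 1.9535 | 0.862–0.945 | 0–0.138 |

**Table II.** Widths in units of $10^{-11}$ MeV. An asterisk marks a value used to fix set II.

| Meson | Ref. [6] | Set I, any $N$ | Set II, any $N$ | Set II, $N=2$ | Experiment [11] |
|---|---|---|---|---|---|
| $\rho(770)$ | 2.98 | 37.6–37.9 | 57.6–60.5 | 57.6\* | $57.8\pm0.2$ |
| $\rho'(1450)$ | 0.33 | 3.18–3.91 | 0–5.11 | 5.11 | – |
| $K^*(892)$ | 2.60 | 1.89–1.98 | 2.53–2.78 | 2.53 | $2.72\pm0.15$ |
| $K^{*\prime}(1410)$ | 0.515 | 0.06–0.23 | 0–0.40 | 0.40\* | $0.34^{+0.32}_{-0.23}$ |

As a check, the first row of Table I gives $g_\rho=6.14$ and the kinetic mixing parameter $\sqrt{1-1/\kappa}=0.545$. Both agree with [2]. Also, the $K^*$ angles of [4] correspond to $w_2=0.181$. With this weight and set I, (9) gives $3.65\cdot10^{-12}$ MeV for $K^{*\prime}$, while [4] quotes $3.67\cdot10^{-12}$ MeV.

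The two-state form factor of set II can be given explicitly. Let $\varphi_1\propto1-\mu_1y/\mu_2$, which for equal masses is the usual form factor. Let $\varphi_2$ be the quadratic polynomial in $y$ orthogonal to $1$ and $y$. Normalize both with (2), and put $F_2=c(\varphi_1+\xi\varphi_2)$. The mixing parameter $R^2=K_{12}^2/(K_{11}K_{22})$ then equals $(1-1/\kappa)/(1+\xi^2)$. The two masses fix $\xi$ and $c$ through

$$
\frac1{1-R^2}=1+\frac{\delta(x_2-t)}{t^2},\qquad c^2(1+\xi^2)=\lambda_1+\lambda_2-\mu_0 .\tag{18}
$$

This gives $|\xi|=0.85$ for $\rho$ and $|\xi|=1.06$ for $K^*$. In the $\rho$ channel the change amounts to adding a $k^4$ term to the form factor.

The $s\bar s$ channel gives an independent test. Take $N=2$ with the masses 1019.5 and 1680 MeV, and use $\Gamma(\phi\to e^+e^-)=4\pi\alpha^2f_\phi^2/(27M_\phi)$. Set II has $\mu_0=0.05344$ and $w_1=0.9655$, so this width is $1.30$ keV. The measured value is $1.27$ keV [11], and set I gives $0.92$ keV.

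## IV. Discussion and conclusion

Relations (10) describe completely the vector masses and weak couplings of the extended NJL model. With the published constants, they fix the $\rho$ width to $\pm0.4\%$ and the $K^*(892)$ width to $\pm2.3\%$, whatever the form factors and the number of states. For the ground states this proves the expectation of [4] that higher excitations matter little. For $K^{*\prime}(1410)$ the expectation can fail, since its width can change by a factor of four.

With these constants both ground-state widths are about 30% too small. Changing $G$ cannot cure this. Even $w_1=1$ gives only $4.17\cdot10^{-10}$ MeV for $\rho$ and $2.14\cdot10^{-11}$ MeV for $K^*$. In particular, the value $2.60\cdot10^{-11}$ MeV reported in [6, 7] does not follow from the Lagrangian with the stated parameters. The mass $m_s=420$ MeV used in [7] only lowers the limit.

Equation (16) shows why refitting the usual two-state model does not help. A larger $f_\rho$ needs a larger $\Lambda/m$, and the usual form factor then forces too large a $\rho'$–$\rho$ splitting. One more term in the form factor removes this link.

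Set II describes the three measured $\tau$ widths together. The widths of $\tau\to K^*(892)\nu_\tau$ and $\phi\to e^+e^-$ are not among its three fitting conditions. For $N=2$ they agree with experiment to 7% and 3%. The prediction for $\tau\to\rho'\nu_\tau$ is a branching fraction of at most 2.3%, reached at $N=2$ with $f_{\rho'}=121$ MeV. This is compatible with the Bethe–Salpeter estimate $95\pm39$ MeV [12].

The $K^{*\prime}$ measurement fixes $G$ only loosely. For example, $m_u=235$ MeV, $\Lambda=1.49$ GeV and $G=9.0$ GeV$^{-2}$ reproduce $F_\pi$ and the $\rho$ width equally well. For $N=2$ they give $3.9$, $2.63$ and $0.29$, in the units of Table II, for $\rho'$, $K^*$ and $K^{*\prime}$. So the $K^*(892)$ result is stable, and the $\rho'$ result is less so.

The improvement has a cost. With a local pion vertex, the divergent part of the triangle loop, treated as in [3], gives $g_{\rho\pi\pi}=\sqrt{2w_1/\mu_0}$. This is $4.8$ for set II, against the empirical $6.0$. No other choice avoids the conflict, because

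$$
g_{\rho\pi\pi}^2f_\rho^2=2M_\rho^2w_1^2\le1.20\ \text{GeV}^2,
$$

whereas the data give about $1.6$ GeV$^2$. Describing both decays requires terms beyond this approximation, such as finite parts of the quark loops or meson loops. Set II also lowers the model $a_1$ mass from 1.04 to 0.96 GeV, and the pseudoscalar masses have not been refitted here.

The intervals above are exact statements about the model at fixed constants, and they are not error bars for QCD. They do not include the finite meson widths, radiative corrections, or the overall accuracy of the model, estimated in [4] at about 17%.
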